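\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{k-1}}
\newcommand{\JJ}{\mathbf{J}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}

\title[Second inner variations in arbitrary codimension]{Second inner variations of Allen-Cahn and Ginzburg-Landau type energies in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the limit of the second inner variations of the diffuse energies that approximate the area functional in codimension $k$, for every $k$. The maps need not solve an equation and their limit may be any integer rectifiable cycle. We assume only that the energies converge, and we show that this assumption is essentially necessary. This extends a theorem of Le on smooth hypersurfaces and answers two of his questions. We then prove that the discrepancy term in the formula disappears when pointwise convergence is replaced by Gamma-convergence. As an application, the Morse index of critical points of the Allen-Cahn, Ginzburg-Landau and abelian Higgs energies bounds the index of the whole limit varifold, singular set included.
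\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

We study the passage to the limit in the second inner variations of diffuse approximations of the area functional, in every codimension and for limits with arbitrary singularities. Our main results are Theorems \ref{main}, \ref{gamma} and \ref{index}.

Let $(M,g)$ be a smooth Riemannian manifold of dimension $N$ without boundary, for instance an open subset of $\R^N$. Fix $1\le k<N$ and put $n=N-k$. For $u:M\to\R^k$ we consider $E_\e(u)=\int_M e_\e(u)\,d\vol$, where the density is as follows. If $k=1$, we fix $1<p<\infty$, put $q=p/(p-1)$, and take the $p$-Laplace Allen-Cahn density
\begin{equation*}
e_\e(u)=\frac1{c_p}\Big(\frac{\e^{p-1}|Du|^p}{p}+\frac{W(u)}{q\e}\Big),\qquad W(u)=(1-u^2)^2,\quad c_p=\int_{-1}^1W^{1/q}.
\end{equation*}
If $k\ge2$, we put $p=k$ and take the Ginzburg-Landau type density
\begin{equation*}
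e_\e(u)=\frac1{\beta_k|\log\e|}\Big(\frac{|Du|^k}{k}+\frac{W(u)}{\e^k}\Big),\qquad \beta_k=(k-1)^{k/2}\alpha_k,
\end{equation*}
where $\alpha_k$ is the volume of the unit ball of $\R^k$. Here $W$ is continuous, vanishes on $\Sp$, and satisfies, for some $c>0$ and $m\ge k$,
\begin{equation}\label{W}
W(u)\ge c\min\{d(u)^m,d(u)^k\},\qquad d(u)=\big||u|-1\big|.
\end{equation}
Up to a renaming of $\e$, these are the energies of Alberti, Baldo and Orlandi \cite{ABO}.

Given velocity and acceleration fields $\eta,\zeta\in C^1_c(M;TM)$, let
$$\Phi_t(x)=\exp_x\big(t\eta(x)+\tfrac{t^2}2\zeta(x)\big).$$
The inner variations $\delta E_\e(u,\eta)$ and $\delta^2E_\e(u,\eta,\zeta)$ are the first and second derivatives of $E_\e(u\circ\Phi_t^{-1})$ at $t=0$. For a rectifiable $n$-varifold $V$, we define $\delta V(\eta)$ and $\delta^2V(\eta,\zeta)$ in the same way from the mass of $\Phi_{t\#}V$. In both cases it is enough to integrate over a neighborhood of the supports of $\eta$ and $\zeta$. With $\tau_1,\dots,\tau_n$ an orthonormal basis of the tangent plane of $V$, one has (see \cite[\S9]{Si})
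\begin{multline}\label{SV}
\delta^2V(\eta,\zeta)=\int\Big\{\dv_V\zeta+(\dv_V\eta)^2+\sum_i|(\nabla_{\tau_i}\eta)^\perp|^2\\
-\sum_{i,j}\langle\nabla_{\tau_i}\eta,\tau_j\rangle\langle\nabla_{\tau_j}\eta,\tau_i\rangle-\sum_i\langle R(\eta,\tau_i)\tau_i,\eta\rangle\Big\}\,d\|V\|.
\end{multline}

\noindent{\bf Notation.} The parameter $\e$ runs through a sequence tending to $0$. The maps $u_\e\in W^{1,p}_{loc}$ have locally finite energy, and $\mu_\e=e_\e(u_\e)\vol$. We write $a_\e$ for the coefficient of $|Du|^p/p$ in $e_\e$, and $A:B=\tr(A^*B)$. Rectifiable varifolds may have real multiplicity. We denote by $P$ the projection onto the tangent plane of $V$, and set $P^\perp=I-P$,
$$S_\eta=\tfrac12P^\perp(\nabla\eta+\nabla\eta^*)P^\perp,\qquad S^\circ_\eta=S_\eta-\tfrac1k(\tr S_\eta)P^\perp .$$

Whenever currents appear, $M$ is oriented. For $k=1$, we say that $u_\e$ \emph{converges} to $T$ if $u_\e\to u_0\in BV_{loc}(M;\{\pm1\})$ in $L^1_{loc}$ and $T$ is the boundary of $\{u_0=1\}$. For $k\ge2$, let $T$ be an integer rectifiable $n$-current and let
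$$\JJ u(\omega)=\alpha_k^{-1}\int_M\omega\wedge du^1\wedge\dots\wedge du^k.$$
We say that $u_\e$ \emph{converges weakly} to $T$ if $\JJ u_\e(\omega)\to T(\omega)$ for all test forms $\omega$. We say that it \emph{converges} to $T$ if this holds in the local flat norm, that is, uniformly over $\omega$ with support in a given compact set and $|\omega|,|d\omega|\le1$. For $k=1$ the two terms mean the same. The varifold $V$ of $T$ has $\|V\|=\|T\|$.

\subsection{The discrepancy formula in arbitrary codimension}
Let $k=1$ and let $M$ be a Euclidean domain. Le \cite[Theorem 1.1]{Le2}, extending \cite{Le1}, considered functions that converge to a $C^2$ interface with convergence of the energies. He proved that the limit of $\delta^2E_\e$ exceeds $\delta^2V$ by $(p-1)\int|S_\eta|^2d\|V\|$. Le and Sternberg \cite{LS} included boundary and nonlocal terms, and Gaspar \cite{Ga} treated critical points of bounded index on closed manifolds. In codimension two a formula is known for solutions of the Ginzburg-Landau equation; see \cite[Theorem 1.5]{Le2}, \cite{Ch} and \cite{MK}.

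In \cite[Section 1.5]{Le2}, Le asked whether his codimension one results, which use no equation, have analogs for the Ginzburg-Landau energy and for the energies of \cite{ABO} in higher codimension. Our first theorem gives the formula in all these cases. Put
$$\mathcal D(\eta)=\begin{cases}(p-1)|S_\eta|^2&\text{if }k=1,\\ \gamma_k|S^\circ_\eta|^2&\text{if }k\ge2,\end{cases}\qquad\qquad \gamma_k=2+\frac{2(k-2)}{(k-1)^2(k+2)}.$$

\begin{theorem}\label{main}
Suppose that $u_\e$ converges weakly to $T$ and that $\mu_\e$ converges to a Radon measure $\mu$. Let $V$ be the varifold of $T$.

(i) If $\mu=\|V\|$, then for all $\eta,\zeta\in C^1_c(M;TM)$,
\begin{equation}\label{formula}
\lim_{\e\to0}\delta^2E_\e(u_\e,\eta,\zeta)=\delta^2V(\eta,\zeta)+\int\mathcal D(\eta)\,d\|V\|.
\end{equation}

(ii) Conversely, if $M$ is connected and \eqref{formula} holds for all $\eta,\zeta$, then $\mu=\|V\|+c\vol$ for a constant $c\ge0$.
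\end{theorem}

One always has $\mu\ge\|V\|$ (Proposition \ref{res}). Hence (i) applies whenever $E_\e(u_\e)$ converges to the finite mass $\mathbf M(T)$. The constant in (ii) cannot be removed, because inner variations do not detect the energy of constant maps.

For $k=1$, part (i) follows from Le's argument. For $k=2$ it needs only the limit of $Du_\e^*Du_\e$, which is closely related to the product estimate of Sandier and Serfaty \cite{SS}. For $k\ge3$ it needs the limit of a $4$-tensor, and Reshetnyak's theorem, which supplies this limit when $k=1$, does not apply. We prove a substitute. It says that the matrices $Du_\e^*Du_\e/|Du_\e|^2$, weighted by the energy, are asymptotically distributed as for the vortex $z/|z|$ in the normal plane, whatever the multiplicity of $T$. The constant $\gamma_k$ comes from a fourth moment of this distribution.

\subsection{Gamma-convergence of the second inner variations and local minimizers}
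The term $\mathcal D(\eta)$ shows that $\delta^2E_\e$ does not converge pointwise to $\delta^2V$. It does converge in the variational sense. Write $\eta_\e\overset*\rightharpoonup\eta$ if the fields $\eta_\e\in C^1_c$ are supported in a common compact set, converge uniformly to $\eta$, and have uniformly bounded gradients.

\begin{theorem}\label{gamma}
Suppose that $u_\e$ converges to $T$ and $\mu_\e\rightharpoonup\|V\|$, where $V$ is the varifold of $T$. Let $\eta,\zeta\in C^1_c(M;TM)$.

(i) If $\eta_\e\overset*\rightharpoonup\eta$ and $\zeta_\e\overset*\rightharpoonup\zeta$, then $\liminf_{\e\to0}\delta^2E_\e(u_\e,\eta_\e,\zeta_\e)\ge\delta^2V(\eta,\zeta)$.

(ii) There are smooth $\eta_\e\overset*\rightharpoonup\eta$ with $\lim_{\e\to0}\delta^2E_\e(u_\e,\eta_\e,\zeta)=\delta^2V(\eta,\zeta)$.
\end{theorem}

Le's first question also concerns local minimizers. The existence part of the next statement follows the scheme of Kohn and Sternberg \cite{KS}, which was adapted to vortices in \cite{MSZ}. For a boundary $T$ in $\Omega\subset\R^N$, let $\mathbf F(T)$ be the supremum of $T(\omega)$ over test forms in $\Omega$ with $\|d\omega\|_\infty\le1$.

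\begin{cor}\label{locmin}
Let $k\ge2$, let $M=\Omega$ be a bounded Lipschitz domain, and let $W$ also satisfy the hypotheses of \cite[Theorem 1.1]{ABO}. Let $T$ be an integral boundary in $\Omega$ that is an isolated local minimizer of the mass with respect to $\mathbf F$. Then for small $\e$ there are $W^{1,k}$-local minimizers $u_\e$ of $E_\e$ that converge to $T$ and satisfy \eqref{formula}. If $k=2$ and $W=\frac14(1-|u|^2)^2$, then $\delta^2E_\e(u_\e,\eta,\zeta)$ equals the usual second variation $d^2E_\e(u_\e,-Du_\e\,\eta)$.
\end{cor}

\subsection{Critical points and the Morse index of singular limits}
For critical points the energies need not converge to the mass of a current, and part of the energy may stay diffuse. Index and eigenvalue bounds for the limit were obtained by Le \cite{Le1,Le2}, Hiesmayr \cite{Hi} and Gaspar \cite{Ga} for the Allen-Cahn energy. Marx-Kuo \cite{MK} obtained them for the Ginzburg-Landau and abelian Higgs energies, assuming an integral limit with no diffuse part.

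All these bounds concern variations supported in the \emph{regular part} of the limit. In codimension two this is a real restriction, since little regularity is known (for stable abelian Higgs fields in dimension three, see \cite{BGH}). For example, two great circles in $\mathbb S^3$ that cross at antipodal points form an unstable varifold whose regular part is stable. We remove the restriction.

Call $u_\e$ \emph{stationary} if $\delta E_\e(u_\e,\cdot)=0$. Then $Q_\e(\eta)=\delta^2E_\e(u_\e,\eta,\zeta)$ does not depend on $\zeta$. The same holds for $Q_V(\eta)=\delta^2V(\eta,\zeta)$ when $V$ is stationary. Put
$$\mathcal N_\e(\eta)=a_\e\int|Du_\e|^{p-2}|Du_\e\,\eta|^2d\vol,\qquad\mathcal N_V(\eta)=\int|P^\perp\eta|^2d\|V\|.$$
All these forms are taken on the whole of $C^\infty_c(M;TM)$. Let $\ind Q$ be the supremum of the dimensions of subspaces on which $Q$ is negative definite. Let $\lambda_\ell(Q,\mathcal N)$ be the infimum of $\max_{\mathcal X\setminus\{0\}}Q/\mathcal N$ over the $\ell$-dimensional subspaces $\mathcal X$ on which $\mathcal N$ is positive definite.

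\begin{theorem}\label{index}
Let $u_\e$ be stationary and suppose that
\begin{equation}\label{conc}
\mu_\e\rightharpoonup\|V\|+h\vol,
\end{equation}
where $V$ is a rectifiable $n$-varifold and $h$ is locally bounded. If $h\not\equiv0$, assume that $k\ge2$ and that $\spt\|V\|$ has locally finite $\mathcal H^{N-2}$ measure. If $k=1$, assume that $(\e^{p-1}|Du_\e|^p-W(u_\e)/\e)^+\to0$ in $L^1_{loc}$. Then:

(i) $V$ is stationary, and for every $\ell$,
$$\ind Q_V\le\liminf_{\e\to0}\ind Q_\e,\qquad\limsup_{\e\to0}\lambda_\ell(Q_\e,\mathcal N_\e)\le\lambda_\ell(Q_V,\mathcal N_V).$$

(ii) If $h\equiv0$ and $k\le2$, then \eqref{formula} holds. If $h\equiv0$ and $k\ge3$, then every limit point of $Q_\e(\eta)-Q_V(\eta)$ lies between $2\int|S^\circ_\eta|^2d\|V\|$ and $k\int|S^\circ_\eta|^2d\|V\|$.
\end{theorem}

One might hope that \eqref{formula} holds for stationary maps in every codimension. This is false: Example \ref{hopf} attains the lower bound in (ii) for $k=4$. For the three classical models, known compactness theorems make the index bound unconditional.

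\begin{cor}\label{models}
Consider smooth critical points with bounded energy in one of the following settings.

(a) Allen-Cahn: $k=1$, $p=2$, $M$ is a Euclidean domain or is closed, and $\sup_\e\|u_\e\|_\infty<\infty$.

(b) Ginzburg-Landau: $k=2$ and $W=\frac14(1-|u|^2)^2$.

(c) Abelian Higgs: $k=2$, $M$ is closed and oriented, $u$ is a section of a Hermitian line bundle, $D$ is a metric connection with curvature $F$, and
$$e_\e(u,D)=\frac1{2\pi}\Big(|Du|^2+\e^2|F|^2+\frac{(1-|u|^2)^2}{4\e^2}\Big).$$

Let $V$ be the varifold on which the energy concentrates along a subsequence. Then, along that subsequence, $\ind Q_V$ is at most the lower limit of the Morse indices. In cases (a) and (b), the upper limit of the $\ell$-th Dirichlet min-max eigenvalue of the linearized operator, normalized to have principal part $-\Delta$, is at most $\lambda_\ell(Q_V,\mathcal N_V)$.
\end{cor}

In case (a) with $N\ge3$ and bounded index, the singular set is negligible and one recovers \cite{Ga,Hi}. In cases (b) and (c), Corollary \ref{models} needs no regularity of $V$, and in case (b) it allows non-integer densities and diffuse energy. Both of these occur \cite{PS2}.

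\subsection{Further questions}
Two problems are not settled here.
\begin{enumerate}
\item For $k\ge3$, we do not know whether \eqref{conc} holds for every sequence of critical points of bounded energy or of bounded index.
\item We prove no lower bound for the eigenvalues of the linearized operator. For smooth Allen-Cahn limits of multiplicity one, see \cite{CM}.
\end{enumerate}

In Section \ref{sec2} we express inner variations through the metric, and we prove Theorem \ref{gamma} and Corollary \ref{locmin} using the results of Section \ref{sec3}. Section \ref{sec3} contains the proof of Theorem \ref{main}. Section \ref{sec4} treats critical points.

\section{Inner variations as variations of the metric and application to Gamma-convergence}\label{sec2}

As in \cite{Ga}, we transfer the deformation to the metric. Define a symmetric endomorphism $H_t$ by $\Phi_t^*g=\langle H_t^{-1}\cdot,\cdot\rangle$, and let $J_t=(\det H_t)^{-1/2}$. Then $H_t(x)$ is a smooth function of $x$ and of the values at $x$ of $t\eta+\frac{t^2}2\zeta$ and its gradient. Moreover
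$$H_0=I,\qquad\dot H_0=-(\nabla\eta+\nabla\eta^*).$$
By the chain rule, $\delta^2E_\e(u,\eta,\zeta)=\delta^2E_\e(u,\eta,0)+\delta E_\e(u,\zeta)$, and likewise for $V$.

Let $\mathcal G\to M$ be the bundle of symmetric endomorphisms $G\ge0$ with $\tr G=1$. Its fibers are compact. Let $\nu_\e$ be the image of the measure $\frac{a_\e}p|Du_\e|^p\vol$ under the map
$$x\mapsto\big(x,Du_\e^*Du_\e/|Du_\e|^2\big)\in\mathcal G,$$
and let $\kappa_\e$ be the potential part of $\mu_\e$. A change of variables gives
\begin{equation}\label{metric}
E_\e(u_\e\circ\Phi_t^{-1})=\int_{\mathcal G}(H_t:G)^{p/2}J_t\,d\nu_\e+\int_MJ_t\,d\kappa_\e .
\end{equation}
For arbitrary Radon measures $\nu,\kappa$ in place of $\nu_\e,\kappa_\e$, denote by $\mathcal L(\nu,\kappa;\eta,\zeta)$ the second derivative of the right-hand side at $t=0$. Its integrands are continuous with compact support. Hence
\begin{equation}\label{limL}
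\nu_\e\rightharpoonup\nu,\ \ \kappa_\e\rightharpoonup\kappa\quad\Longrightarrow\quad\delta^2E_\e(u_\e,\eta,\zeta)\to\mathcal L(\nu,\kappa;\eta,\zeta).
\end{equation}

Let $H_t^\perp$ be the restriction of $P^\perp H_tP^\perp$ to the normal space of $V$. By the identity for complementary minors of a matrix and its inverse, the mass of $\Phi_{t\#}V$ is $\int(\det H_t^\perp)^{1/2}J_t\,d\|V\|$.

We call $(\nu,\kappa)$ \emph{balanced on $V$} if
$$\nu=\tfrac kp\,\pi_x\otimes\|V\|,\qquad\kappa=(1-\tfrac kp)\|V\|,$$
where the $\pi_x$ are probability measures on $\mathcal G_x$ with barycenter $P^\perp/k$. Since $G\ge0$, this forces $G=P^\perp GP^\perp$ for $\pi_x$-a.e.\ $G$.

\begin{propo}\label{comp}
Write $S=S_\eta$ and $S^\circ=S^\circ_\eta$.

(a) Let $\mathcal F_x$ be a measurable family of functions of the symmetric endomorphisms of the normal space, uniformly $C^2$ near $I$, with $\mathcal F_x(I)=1$ and $D\mathcal F_x(I)=\frac12\tr$. Then
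$$\frac{d^2}{dt^2}\Big|_{0}\int\mathcal F_x(H_t^\perp)J_t\,d\|V\|=\delta^2V(\eta,\zeta)+\int\big\{4D^2\mathcal F_x(I)(S,S)+2|S|^2-(\tr S)^2\big\}d\|V\|.$$

(b) If $(\nu,\kappa)$ is balanced on $V$, then
\begin{equation}\label{bal}
\mathcal L(\nu,\kappa;\eta,\zeta)-\delta^2V(\eta,\zeta)=\int\Big\{2|S^\circ|^2+k(p-2)\!\int(G:S^\circ)^2d\pi_x+\frac{p-k}k(\tr S)^2\Big\}d\|V\|.
\end{equation}
\end{propo}

The next lemma replaces the extension of vector fields along normal lines, which is how the discrepancy is removed on smooth limits in \cite{Le1,Ga,MK}. Approximations of this kind are familiar from the theory of tangential gradients with respect to a measure \cite{BBS}.

\begin{lemma}\label{relax}
Let $V$ be a rectifiable $n$-varifold and $\eta\in C^1_c(M;TM)$. There are smooth fields $\eta_j\overset*\rightharpoonup\eta$ such that $\nabla\eta_j\to\nabla\eta\,P$ in $L^2(\|V\|)$. Consequently $S_{\eta_j}\to0$ in $L^2(\|V\|)$ and $\delta^2V(\eta_j,\zeta)\to\delta^2V(\eta,\zeta)$.
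\end{lemma}

\begin{proof}[Proof of Theorem \ref{gamma}]
For (ii), apply \eqref{formula} to the fields $\eta_j$ of Lemma \ref{relax} and take a diagonal sequence.

For (i), choose an open set $O\Subset M$ that contains a common compact support of all the fields and has $\|V\|(\partial O)=0$. Let $\Phi_{\e,t}$ be the deformation given by $(\eta_\e,\zeta_\e)$. For $|t|\le t_0$, with $t_0$ independent of $\e$, these maps are uniformly bi-Lipschitz diffeomorphisms preserving $O$, and they converge uniformly to $\Phi_t$.

We claim that $u_\e\circ\Phi_{\e,t}^{-1}$ converges weakly to $\Phi_{t\#}T$. For $k=1$ this follows by approximating $u_0$ in $L^1_{loc}$ by continuous functions. For $k\ge2$ and a test form $\omega$, write
$$\JJ(u_\e\circ\Phi_{\e,t}^{-1})(\omega)=(\JJ u_\e-T)(\Phi_{\e,t}^*\omega)+\Phi_{\e,t\#}T(\omega).$$
The forms $\Phi_{\e,t}^*\omega$ and their differentials $\Phi_{\e,t}^*d\omega$ are continuous and uniformly bounded. So the first term tends to $0$ by flat convergence. The second tends to $\Phi_{t\#}T(\omega)$ by the homotopy formula, because $\partial T=0$; see \cite[4.1.14]{Fe}. This proves the claim.

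Let $b_\e(t)$ be the energy of $u_\e\circ\Phi_{\e,t}^{-1}$ in $O$, and let $b(t)$ be the mass of $\Phi_{t\#}T$ in $O$. Then $b_\e(0)\to b(0)$, and $\liminf b_\e(\pm t)\ge b(\pm t)$ by the claim and Proposition \ref{res}(a). By \eqref{metric}, the third derivatives of $b_\e$ are bounded uniformly in $\e$. Taylor's formula for $b_\e(t)+b_\e(-t)-2b_\e(0)$ gives
$$t^2\liminf_{\e\to0}b_\e''(0)\ge b(t)+b(-t)-2b(0)-C|t|^3.$$
Divide by $t^2$ and let $t\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{locmin}]
We use \cite[Theorem 1.1]{ABO}. It states that a sequence of bounded energy has a subsequence whose Jacobians converge in $\mathbf F$ to an integral boundary, with mass at most the lower limit of the energies. It also states that every integral boundary is such a limit along a sequence whose energies converge to its mass.

Choose $\delta>0$ so that $\mathbf M(T')>\mathbf M(T)$ for all integral boundaries $T'$ with $0<\mathbf F(T'-T)\le\delta$. The set $\{u:\mathbf F(\JJ u-T)\le\delta\}$ is weakly closed in $W^{1,k}$ and is nonempty for small $\e$. By \eqref{W}, $E_\e$ attains its minimum on this set at some $u_\e$, and $\limsup E_\e(u_\e)\le\mathbf M(T)$.

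Every limit $T'$ of $\JJ u_\e$ satisfies $\mathbf F(T'-T)\le\delta$ and $\mathbf M(T')\le\mathbf M(T)$, so $T'=T$. Thus $\mathbf F(\JJ u_\e-T)\to0$ and $E_\e(u_\e)\to\mathbf M(T)$, and Theorem \ref{main} applies. The map $\JJ$ is continuous from $W^{1,k}$ to the norm $\mathbf F$, because $du^1\wedge\dots\wedge du^k=d(u^1du^2\wedge\dots\wedge du^k)$. Hence $u_\e$ is a local minimizer for small $\e$.

In the last case of the statement, $u_\e$ is a smooth critical point. The curve $u_\e\circ\Phi_t^{-1}$ has velocity $-Du_\e\,\eta$, which gives the stated identity (see \cite[Proposition 2.1]{Le2}).
\end{proof}

We now prove the two auxiliary statements.

\begin{proof}[Proof of Proposition \ref{comp}]
The function $\mathcal F_x-\sqrt{\det}$ vanishes at $I$ together with its first derivative, and $\dot H_0^\perp=-2S$. Hence the second derivative of $(\mathcal F_x-\sqrt{\det})(H_t^\perp)J_t$ at $t=0$ is $4D^2(\mathcal F_x-\sqrt{\det})(I)(S,S)$. Part (a) follows from
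$$4D^2\sqrt{\det}\,(I)(S,S)=(\tr S)^2-2|S|^2.$$
For (b), take $\mathcal F_x(H)=\frac kp\int(H:G)^{p/2}d\pi_x+1-\frac kp$. The barycenter condition gives $D\mathcal F_x(I)=\frac12\tr$ and
$$4D^2\mathcal F_x(I)(S,S)=k(p-2)\int(G:S)^2d\pi_x=k(p-2)\Big(\int(G:S^\circ)^2d\pi_x+\frac{(\tr S)^2}{k^2}\Big).$$
Now use $|S|^2=|S^\circ|^2+(\tr S)^2/k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{relax}]
Fix an open set $O\Subset M$ containing $\spt\eta$, and let $0<\delta<1$. By rectifiability and inner regularity, there are finitely many disjoint open sets $U_i\Subset O$, compact sets $K_i\subset U_i$ and $C^1$ maps $f_i:U_i\to\R^k$ such that:
\begin{itemize}
\item $\|V\|(O\setminus\bigcup K_i)<\delta$;
\item on $K_i$ we have $f_i=0$, and $\ker Df_i$ is the tangent plane of $V$;
\item the $k$ singular values of $Df_i$ lie in $[\frac12,2]$ on $U_i$.
\end{itemize}
Let $R_i$ be the right inverse of $Df_i$ with range $(\ker Df_i)^\perp$, so that $R_iDf_i=P^\perp$ on $K_i$. Choose smooth sections $A_i$ of $\mathrm{Hom}(\R^k,TM)$, compactly supported in $U_i$, with $|A_i-\nabla\eta\,R_i|\le\delta$ on $K_i$ and $|A_i|\le2\|\nabla\eta\|_\infty+1$. Fix $\psi\in C_c^\infty(\R^k;\R^k)$ equal to the identity near $0$, and set
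$$\eta^s=\eta-\sum_isA_i\,\psi(f_i/s).$$
As $s\to0$, we have $\eta^s\to\eta$ uniformly and
$$\nabla\eta^s=\nabla\eta-\sum_iA_i\,D\psi(f_i/s)\,Df_i+O(s).$$
So for small $s$ the gradient is bounded by a constant independent of $\delta$. On $K_i$ it equals $\nabla\eta-A_iDf_i$, which is within $2\delta$ of $\nabla\eta\,P$. Therefore $\int|\nabla\eta^s-\nabla\eta\,P|^2d\|V\|\le C\delta$. Approximate $\eta^s$ in $C^1$ by a smooth field and let $\delta\to0$.

The last assertions hold because $PP^\perp=0$ and because \eqref{SV} involves $\nabla\eta$ only through $\nabla\eta\,P$.
\end{proof}

\section{A Reshetnyak type theorem in arbitrary codimension}\label{sec3}

In this section we prove Theorem \ref{main}. Let $\pi^0_x$ be the Dirac mass at $P^\perp$ if $k=1$. If $k\ge2$, let $\pi^0_x$ be the law of
$$\frac{P^\perp-\theta\otimes\theta}{k-1},\qquad\theta\text{ uniformly distributed on the unit sphere of the normal space}.$$
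Its barycenter is $P^\perp/k$. Let $(\nu^0,\kappa^0)$ be the corresponding balanced pair. We write $\bar\nu$ for the projection to $M$ of a measure $\nu$ on $\mathcal G$.

\begin{propo}\label{res}
Suppose that $u_\e$ converges weakly to $T$, with varifold $V$. Suppose that $\nu_\e\rightharpoonup\nu$ and $\kappa_\e\rightharpoonup\kappa$, and put $\mu=\bar\nu+\kappa$.

(a) We have $\mu\ge\|V\|$. If $k\ge2$, then $\bar\nu\ge\|V\|$.

(b) If $k\ge2$ and $\bar\nu=\|V\|$, then $\nu=\nu^0$.

(c) If $\mu=\|V\|$, then $(\nu,\kappa)=(\nu^0,\kappa^0)$.
\end{propo}

Part (a) is the known liminf inequality. To prove (b), we establish the liminf inequality for small anisotropic perturbations of $|Du|^k$, with a constant that is sharp to first order, and then differentiate it. Until further notice $k\ge2$.

Call $f:\R^{k\times k}\to[0,\infty)$ \emph{admissible} if it is convex, positively homogeneous of degree $k$, and satisfies $f(R\xi)=f(\xi)$ for all $R\in O(k)$. Call $\lambda>0$ a \emph{vortex bound} for $f$ if
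$$\int_{\Sp}f(Dw)\,d\mathcal H^{k-1}\ge\lambda\,|\deg(w|_{\Sp})|$$
for every smooth map $w$ from a neighborhood of $\Sp$ in $\R^k$ to $\Sp$.

\begin{lemma}\label{sphere}
The function $f_0(\xi)=|\xi|^k/k$ has vortex bound $\beta_k$. Let $\psi$ be positively homogeneous of degree $k$, smooth away from $0$, and such that $\psi(R\xi)=\psi(\xi)$ for $R\in O(k)$. Put $\bar\psi=\int_{\Sp}\psi(I-\theta\otimes\theta)\,d\mathcal H^{k-1}$ and let $\delta>0$. Then for all small $t>0$, the function $f_0+t\psi$ is admissible and has vortex bound $\beta_k+t(\bar\psi-\delta)$.
\end{lemma}

\begin{proof}
Admissibility for small $t$ follows from $D^2f_0\ge|\xi|^{k-2}I$ and $|D^2\psi|\le C|\xi|^{k-2}$.

For $\theta\in\Sp$, let $\mathcal J=\mathcal J(\theta,\xi)$ be the product of the $k-1$ singular values of $\xi|_{\theta^\perp}$. The inequality of arithmetic and geometric means, and convexity, give
$$|\xi|^2\ge|\xi\theta|^2+(k-1)\mathcal J^{\frac2{k-1}},\qquad\mathcal J^{\frac k{k-1}}\ge1+\tfrac k{k-1}(\mathcal J-1).$$
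Hence
$$\Delta(\theta,\xi):=f_0(\xi)-\frac{(k-1)^{k/2}}k\Big(1+\frac k{k-1}(\mathcal J-1)\Big)\ge0.$$
Equality forces $\xi\theta=0$ and all singular values of $\xi|_{\theta^\perp}$ to equal $1$. In that case $\xi=R(I-\theta\otimes\theta)$ with $R\in O(k)$, so $\psi(\xi)=\psi(I-\theta\otimes\theta)$. Also $\Delta\ge|\xi|^k/(2k)$ for large $|\xi|$, since $\mathcal J\le|\xi|^{k-1}$. By compactness there is $C_\delta$ such that, for all $\theta$ and $\xi$,
$$\psi(\xi)\ge\psi(I-\theta\otimes\theta)-\frac\delta{k\alpha_k}-C_\delta\,\Delta(\theta,\xi).$$

Let $w$ have degree $d\ne0$. Then $\int_{\Sp}\mathcal J(\theta,Dw)\ge k\alpha_k|d|$. For $0\le t\le1/C_\delta$ we obtain
$$\int_{\Sp}(f_0+t\psi)(Dw)\ge\beta_k+t(\bar\psi-\delta)+\frac{k\beta_k}{k-1}(|d|-1).$$
This is at least $(\beta_k+t(\bar\psi-\delta))|d|$ when $t(\bar\psi-\delta)\le\beta_k/(k-1)$. The case $t=0$ is the first assertion.
\end{proof}

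The next lemma is an anisotropic version of the Jacobian estimates of \cite{JS,ABO}. It rests on the ball construction of Jerrard \cite{Je} and Sandier \cite{Sa}. We write $L=|\log\e|$.

\begin{lemma}\label{jac}
Let $0<\sigma<\frac12$ and $\Lambda\ge1$. There are $C,\e_0>0$, depending only on $k,W,\sigma,\Lambda$, with the following property. Let $U\subset\R^k$ be a ball with $|U|\le\Lambda$. Let $\varphi\in C^1_c(U)$ satisfy $|\varphi|\le1$, $|D\varphi|\le\Lambda$ and $\dist(\spt\varphi,\partial U)\ge1/\Lambda$. If $f$ is admissible with vortex bound $\lambda$, then for $\e<\e_0$ and $u\in W^{1,k}(U;\R^k)$,
$$\frac1{\alpha_k}\Big|\int_U\varphi\det Du\Big|\le\frac1{(1-\sigma)^{k+1}\lambda L}\int_Uf(Du)+\frac C{L^2}(1+\mathcal E),$$
where $\mathcal E=\int_U\big(|Du|^k+\e^{-k}W(u)\big)$.
\end{lemma}

\begin{proof}
{\it Step 1: regularization.} Let $U'=\{z\in U:\dist(z,\partial U)>1/(2\Lambda)\}$. On $U'$, let $v$ be the mollification of $u$ at scale $\e$. Then $\|u-v\|_{L^k(U')}\le\e\mathcal E^{1/k}$. By Jensen's inequality,
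$$\int_{U'}|Dv|^k\le\mathcal E,\qquad\int_{U'}f(Dv)\le\int_Uf(Du).$$
Fix a smooth $\Pi:\R^k\to\R^k$ with $\Pi(v)=v/|v|$ for $|v|\ge\frac12$, and put $w=\Pi(v)$. Then $|Dw|\le C|Dv|$ and $|u-w|\le C(d(u)+|u-v|)$. With $s=\e^{k/m}\ge\e$, condition \eqref{W} gives
$$d(u)^k\le s^k+Cs^{k-m}W(u)=s^k\big(1+C\e^{-k}W(u)\big).$$
Therefore $\|u-w\|_{L^k(U')}\le Cs(1+\mathcal E)^{1/k}$.

Replacing one component at a time and integrating by parts, one has for any $u_1,u_2\in W^{1,k}(U')$
\begin{equation}\label{det}
\Big|\int\varphi(\det Du_1-\det Du_2)\Big|\le C\|u_1-u_2\|_{L^k}\big(\|Du_1\|_{L^k}+\|Du_2\|_{L^k}\big)^{k-1}.
\end{equation}
So replacing $u$ by $w$ on the left of the desired inequality costs at most $Cs(1+\mathcal E)\le CL^{-2}(1+\mathcal E)$.

Since $w$ is bounded, \eqref{det} with $u_2=0$ also gives $|\int\varphi\det Dw|\le C\mathcal E^{1-1/k}$. If $\mathcal E\ge L^{2k}$, this is at most $C\mathcal E/L^2$ and we are done. From now on $\mathcal E\le L^{2k}$.

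{\it Step 2: the bad set.} Let $Z=\{z\in U':|v(z)|\le1-\sigma\}$. Outside $Z$ we have $\det Dw=0$ and $Dw=|v|^{-1}\frac12(I+R)Dv$, where $R$ is the reflection in $v^\perp$. By admissibility,
\begin{equation}\label{proj}
f(Dw)\le(1-\sigma)^{-k}f(Dv)\quad\text{on }U'\setminus Z.
\end{equation}

Let $z\in Z$. By Poincar\'e's inequality, the mean of $|u-v(z)|$ on $B_\e(z)$ is at most $C\|Du\|_{L^k(B_\e(z))}$. If this bound is less than $\sigma/4$, then $|u|\le1-\sigma/2$ on half of $B_\e(z)$, and there $W(u)$ is bounded below. In either case $B_\e(z)$ contributes at least $c(\sigma)>0$ to $\mathcal E$. A maximal $2\e$-separated subset of $Z$ therefore has at most $CL^{2k}$ points. The open balls of radius $2\e$ about these points cover $Z$.

{\it Step 3: growing the balls.} Take the closures of these balls. Whenever two balls meet, replace them by a ball that contains both and whose radius is the sum of their radii. Once the balls are disjoint, let each radius grow according to $dr/d\tau=r$, with fixed centers, and merge in the same way at each contact. Stop at $\tau=(1-\sigma)L$. The sum of the final radii is at most $r_1=C\e^\sigma L^{2k}$.

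Let $B_j$, with centers $z_j$, be the final balls that meet $\spt\varphi$. They lie in $U'$ if $\e_0$ is small. For each ball $B\subset B_j$ occurring in the construction, the degree of $w$ on $\partial B$ is $d_B=\alpha_k^{-1}\int_B\det Dw$. So at each time the degrees of the balls inside $B_j$ add up to $d_j:=d_{B_j}$.

By scaling, a ball $B$ of radius $r$ satisfies $r\int_{\partial B}f(Dw)\ge\lambda|d_B|$. The shells swept out by the growing spheres do not overlap and avoid $Z$. Integration in $\tau$ gives
$$\int_{B_j\setminus Z}f(Dw)\ge\lambda|d_j|(1-\sigma)L.$$
Together with \eqref{proj} and Step 1, this shows that
$$\sum_j|d_j|\le\frac1{(1-\sigma)^{k+1}\lambda L}\int_Uf(Du).$$
Finally,
$$\Big|\int\varphi\det Dw-\alpha_k\sum_jd_j\varphi(z_j)\Big|\le\Lambda r_1\int_{U'}|\det Dw|\le CL^{-2}\mathcal E.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{res}]
{\it The case $k\ge2$.} Write $\nu=\nu_x\otimes\|V\|+\nu^s$, where $\bar\nu^s$ is singular with respect to $\|V\|$. By the differentiation theorem, applied to a countable dense family of test functions, $\|V\|$-a.e.\ point $x_0$ has the following two properties. It is a Lebesgue point of the unit simple $n$-vector $\vec T$ orienting $T$. For every $\phi$ continuous near $\mathcal G_{x_0}$,
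\begin{equation}\label{leb}
\lim_{r\to0}\frac1{\|V\|(\overline B_r(x_0))}\int_{\{x\in\overline B_r(x_0)\}}\phi\,d\nu=\int\phi(x_0,G)\,d\nu_{x_0}(G).
\end{equation}
Fix such a point. Take oriented normal coordinates $(y,z)\in\R^n\times\R^k$ at $x_0$ in which the tangent plane of $V$ at $x_0$ is $\R^n\times\{0\}$. Put $B_r=B_r(x_0)$ and $dy=dy^1\wedge\dots\wedge dy^n$.

Let $f$ be admissible with vortex bound $\lambda$, and let $\varphi\in C_c^\infty(B_r)$ with $|\varphi|\le1$. We have
$$\JJ u_\e(\varphi\,dy)=\alpha_k^{-1}\int\varphi\det D_zu_\e\,dy\,dz.$$
Apply Lemma \ref{jac} on the slices $\{y=\mathrm{const}\}$, with one value of $\Lambda$, and integrate in $y$. The integral of $\mathcal E$ over the slices is $O(L)$, so the error term is $O(1/L)$. Let $\e\to0$, then $\sigma\to0$, and take the supremum over $\varphi$. This yields
\begin{equation}\label{slice}
\lambda\int_{B_r}|\langle dy,\vec T\rangle|\,d\|V\|\le\liminf_{\e\to0}\frac1L\int_{B_r}f(D_zu_\e)\,dy\,dz.
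\end{equation}

For $G\in\mathcal G$, let $G^z$ be the matrix with entries $\langle G\partial_{z^a},\partial_{z^b}\rangle$. By polar decomposition, $f(D_zu)=|Du|^kf(\sqrt{G^z})$ when $G=Du^*Du/|Du|^2$. So the right-hand side of \eqref{slice} is at most
$$\beta_k\int_{\{x\in\overline B_r\}}kf(\sqrt{G^z})\,(\det g)^{-1/2}\,d\nu.$$
Divide by $\|V\|(\overline B_r)$ and let $r\to0$ through radii with $\|V\|(\partial B_r)=0$. By \eqref{leb},
\begin{equation}\label{key}
\int kf(\sqrt{G^z})\,d\nu_{x_0}(G)\ge\lambda/\beta_k.
\end{equation}

For $f=f_0$, this reads $\int(\tr G^z)^{k/2}d\nu_{x_0}\ge1$. Since $\tr G^z\le1$, the mass of $\nu_{x_0}$ is at least $1$. This proves (a).

Suppose that $\bar\nu=\|V\|$. Then $\nu^s=0$, and $\nu_{x_0}$ is a probability measure concentrated on $\{\tr G^z=1\}$, that is, on matrices with $G=P^\perp GP^\perp$. Let $\phi$ be a smooth function on $k\times k$ matrices and put $\psi(\xi)=f_0(\xi)\phi(\xi^*\xi/|\xi|^2)$. Then $\bar\psi=\beta_k\int\phi(G^z)\,d\pi^0_{x_0}$. By Lemma \ref{sphere} and \eqref{key}, for small $t>0$,
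$$1+t\int\phi(G^z)\,d\nu_{x_0}\ge1+t\Big(\int\phi(G^z)\,d\pi^0_{x_0}-\frac\delta{\beta_k}\Big).$$
Cancel $1$, divide by $t$, and let $\delta\to0$. Applying the result to $\phi$ and to $-\phi$, we find $\nu_{x_0}=\pi^0_{x_0}$. This proves (b). Part (c) follows from (a) and (b).

{\it The case $k=1$.} We follow \cite{LM} and \cite[Section 3]{Le2}. Put
$$X=\e^{p-1}|Du_\e|^p,\qquad Y=W(u_\e)/\e,\qquad\Psi(s)=c_p^{-1}\int_0^sW^{1/q}\mathbf 1_{[-1,1]}.$$
Young's inequality gives
$$e_\e(u_\e)\ge c_p^{-1}X^{1/p}Y^{1/q}\ge|D\Psi(u_\e)|.$$
Since $\Psi(u_\e)\to\Psi(u_0)$ in $L^1_{loc}$ and $|D\Psi(u_0)|=\|V\|$, part (a) follows by lower semicontinuity.

If $\mu=\|V\|$, the differences in the last display tend to $0$ in $L^1_{loc}$. By homogeneity and compactness, for each $\delta>0$,
$$|X-Y|\le\delta(X+Y)+C_\delta\big(X/p+Y/q-X^{1/p}Y^{1/q}\big).$$
Hence $X/c_p$, $Y/c_p$ and $|D\Psi(u_\e)|$ differ by terms tending to $0$ in $L^1_{loc}$, and all three converge to $\|V\|$. Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP}, applied to $D\Psi(u_\e)$ in a local orthonormal frame, gives (c).
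\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to argue along subsequences for which $\nu_\e\rightharpoonup\nu$ and $\kappa_\e\rightharpoonup\kappa$.

{\it Proof of (i).} By Proposition \ref{res} and \eqref{limL}, the limit is $\mathcal L(\nu^0,\kappa^0;\eta,\zeta)$, which is given by \eqref{bal}. For $k=1$ we have $S^\circ=0$, and the integrand is $(p-1)|S|^2$. For $k\ge2$ we have $p=k$, and the mean of $\langle S^\circ\theta,\theta\rangle^2$ over the unit normal sphere is $2|S^\circ|^2/(k(k+2))$. So the integrand is
$$2|S^\circ|^2+\frac{k(k-2)}{(k-1)^2}\cdot\frac{2|S^\circ|^2}{k(k+2)}=\gamma_k|S^\circ|^2.$$

{\it Proof of (ii).} By hypothesis and the computation just made, $\mathcal L(\nu,\kappa;\eta,\zeta)=\mathcal L(\nu^0,\kappa^0;\eta,\zeta)$ for all $\eta,\zeta$. Let $a$ be a smooth compactly supported field, let $\varphi$ be a smooth function, and put $\xi=\nabla\varphi$. Take $\zeta=0$, add the identities for $\eta=j^{-1}a\cos(j\varphi)$ and $\eta=j^{-1}a\sin(j\varphi)$, and let $j\to\infty$.

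The integrands are quadratic forms in $(\eta,\nabla\eta)$, so in the limit they are evaluated at $(0,a\otimes\xi)$. At this value we have $J_t=1+t\langle a,\xi\rangle$ and
$$(I+ta\otimes\xi)^{-1}=I-(t/J_t)\,a\otimes\xi.$$
Thus the potential term drops out, and differentiating twice gives
$$\int\big\{|\xi|^2\langle Ga,a\rangle+(p-2)\langle Ga,\xi\rangle^2\big\}\,d(\nu-\nu^0)=0.$$
Let $b_G(a,a';\xi,\xi')$ be the polarization of this integrand in $a$ and in $\xi$. We may multiply $a$ by any smooth function, and gradients of coordinate functions span the tangent spaces. Therefore $\int b_G\,d(\nu-\nu^0)=0$ for arbitrary smooth compactly supported fields $a,a',\xi,\xi'$. In a local orthonormal frame,
\begin{align*}
\sum_{i,j}b_G(e_i,e_i;e_j,e_j)&=N+(p-2)|G|^2,\\
2\sum_{i,j}b_G(e_i,e_j;e_i,e_j)&=p+(p-2)|G|^2.
\end{align*}

If $k\ge2$, the difference of these sums is $N-k\ne0$. Hence $\bar\nu=\bar\nu^0=\|V\|$, and $\nu=\nu^0$ by Proposition \ref{res}(b). If $k=1$, then $G^2=G$ on the supports of $\nu$ and $\nu^0$, so
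$$\sum_jb_G(a,a;e_j,e_j)=(N+p-2)\langle Ga,a\rangle.$$
In both cases $G\nu$ and $G\nu^0$ have the same projection to $M$. Taking traces, $\bar\nu=\bar\nu^0$.

Now take $\eta=0$. Since
$$\mathcal L(\nu,\kappa;0,\zeta)=\int(\dv\zeta-p\,G:\nabla\zeta)\,d\nu+\int\dv\zeta\,d\kappa,$$
we get $\int\dv\zeta\,d(\kappa-\kappa^0)=0$ for all $\zeta$. Thus $\kappa-\kappa^0=c\vol$ and $\mu=\|V\|+c\vol$. Finally $c\ge0$, because $\|V\|$ is singular with respect to $\vol$.
\end{proof}

\section{Second inner variations and Morse index of critical points}\label{sec4}

In this section we prove Theorem \ref{index} and Corollary \ref{models}, and we give the example announced in the Introduction.

\begin{proof}[Proof of Theorem \ref{index}]
Every subsequence has a further subsequence along which $\nu_\e\rightharpoonup\nu$ and $\kappa_\e\rightharpoonup\kappa$. It is enough to prove the assertions along such a subsequence. According to \eqref{conc}, split
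$$(\nu,\kappa)=(\nu',\kappa')+(\nu'',\kappa''),\qquad\bar\nu'+\kappa'=\|V\|,\qquad\bar\nu''+\kappa''=h\vol.$$
Write $\nu'=\nu_x\otimes\|V\|$ and $A(x)=p\int G\,d\nu_x\ge0$. Then $\tr A\le k$. For $k\ge2$ this holds because $p=k$, and for $k=1$ it follows from the hypothesis on $\e^{p-1}|Du_\e|^p-W(u_\e)/\e$.

We remove the diffuse part by cutoffs. Let $O\Subset M$ be open. If $h\not\equiv0$, the set $\overline O\cap\spt\|V\|$ has finite $\mathcal H^{N-2}$ measure, and hence zero $2$-capacity \cite[Section 4.7]{EG}. So there are smooth functions $\chi_j$, equal to $1$ near this set, that tend to $0$ in $W^{1,2}(O)$. If $h\equiv0$, take $\chi_j=1$.

{\it Step 1: $(\nu',\kappa')$ is balanced on $V$.} By \eqref{metric}, stationarity passes to the limit in the form
$$\int(\dv\eta-p\,G:\nabla\eta)\,d\nu+\int\dv\eta\,d\kappa=0.$$
Apply this to $\chi_j\eta$, where $\spt\eta\subset O$, and let $j\to\infty$. The contribution of $(\nu'',\kappa'')$ tends to zero, and we obtain
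\begin{equation}\label{stat}
\int(I-A):\nabla\eta\,d\|V\|=0\qquad\text{for all }\eta\in C^1_c(M;TM).
\end{equation}
Test \eqref{stat} with $\phi(\eta-\eta_j)$, where $\phi$ is a smooth function and $\eta_j$ is given by Lemma \ref{relax}. In the limit,
$$\int\phi\,\big((I-A)P^\perp\big):\nabla\eta\,d\|V\|=0.$$
Since $\phi$ and $\eta$ are arbitrary, $(I-A)P^\perp=0$ almost everywhere. As $A$ is symmetric, $A=P^\perp+PAP$. From $A\ge0$ and $\tr A\le k$ we conclude that $A=P^\perp$. Thus $(\nu',\kappa')$ is balanced on $V$, and \eqref{stat} says that $V$ is stationary.

{\it Step 2: the discrepancy.} By \eqref{limL} and \eqref{bal}, for $\eta$ supported in $O$,
\begin{equation}\label{Qlim}
\lim_{\e\to0}Q_\e(\eta)=Q_V(\eta)+\int\mathcal D_x(S_\eta)\,d\|V\|+r(\eta),\qquad|r(\eta)|\le C\int h\,(|\eta|^2+|\nabla\eta|^2)\,d\vol.
\end{equation}
Here $\mathcal D_x$ is the integrand in \eqref{bal}, so $|\mathcal D_x(S)|\le C|S|^2$. For $k\le2$ it does not depend on $\pi_x$ and equals $\mathcal D(\eta)$. For $k\ge3$, the Cauchy-Schwarz inequality and $\tr G=1$ give
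$$0\le\int(G:S^\circ)^2d\pi_x\le\int G:(S^\circ)^2\,d\pi_x=|S^\circ|^2/k.$$
This proves (ii). Since $\mathcal N_\e(\eta)=p\int\langle G\eta,\eta\rangle\,d\nu_\e$, we also have
\begin{equation}\label{Nlim}
\Big|\lim_{\e\to0}\mathcal N_\e(\eta)-\mathcal N_V(\eta)\Big|\le p\int h|\eta|^2d\vol.
\end{equation}

{\it Step 3: index and eigenvalues.} Let $\mathcal X\subset C^\infty_c(M;TM)$ have dimension $\ell$. Apply Lemma \ref{relax} to a basis of $\mathcal X$ and extend linearly, obtaining linear maps $\eta\mapsto\eta_j$. Choose $O$ containing all the supports and put $\Lambda_j\eta=\chi_j\eta_j$. This field coincides with $\eta_j$ near $\spt\|V\|$. If $h\not\equiv0$, it tends to $0$ in $W^{1,2}$, because the $\eta_j$ are uniformly Lipschitz. By \eqref{Qlim}, \eqref{Nlim} and Lemma \ref{relax},
$$\lim_{j\to\infty}\lim_{\e\to0}Q_\e(\Lambda_j\eta)=Q_V(\eta),\qquad\lim_{j\to\infty}\lim_{\e\to0}\mathcal N_\e(\Lambda_j\eta)=\mathcal N_V(\eta).$$
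These are limits of quadratic forms on $\mathcal X$, so they are uniform on its unit sphere.

If $Q_V$ is negative definite on $\mathcal X$, then so is $Q_\e\circ\Lambda_j$ for a large fixed $j$ and all small $\e$. In particular $\Lambda_j$ is injective, and $\ind Q_\e\ge\ell$. Similarly, if $\mathcal N_V$ is positive definite on $\mathcal X$, then using $\Lambda_j\mathcal X$ as a competitor gives
$$\limsup_{\e\to0}\lambda_\ell(Q_\e,\mathcal N_\e)\le\max_{\mathcal X\setminus\{0\}}Q_V/\mathcal N_V.$$
This proves (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{models}]
In case (a), along a subsequence $\mu_\e\rightharpoonup\|V\|$ for a rectifiable varifold $V$, and $\e|Du_\e|^2-W(u_\e)/\e\to0$ in $L^1_{loc}$. This is \cite[Theorem 1]{HT}; see \cite{Gu} for manifolds.

In case (b), along a subsequence \eqref{conc} holds with $h$ smooth and with $V$ rectifiable of density at least $c(N)>0$ on its support. This is \cite[Theorem 1.1]{PS2}, which builds on \cite{BBO}. The density bound implies that the support has locally finite $\mathcal H^{N-2}$ measure.

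So Theorem \ref{index} applies in both cases. Since $u_\e$ is a smooth critical point and $p=2$,
$$Q_\e(\eta)=d^2E_\e(u_\e,Du_\e\,\eta),\qquad\mathcal N_\e(\eta)=a_\e\|Du_\e\,\eta\|_{L^2}^2.$$
Therefore $\ind Q_\e$ is at most the Morse index, and $\lambda_\ell(Q_\e,\mathcal N_\e)$ is at least the $\ell$-th min-max eigenvalue of the linearized operator.

In case (c), Pigati and Stern \cite[Theorem 1.1 and Section 6]{PS1} prove that along a subsequence $\mu_\e\rightharpoonup\|V\|$ for a stationary integral varifold $V$, and that the stress-energy tensors converge to $P\|V\|$. Dropping the index $\e$ from the fields, this means that
\begin{equation}\label{stress}
\tfrac1\pi\big(Du^*Du+\e^2F^*F\big)\vol\rightharpoonup P^\perp\|V\|,\qquad F^*F(a,a')=\langle\iota_aF,\iota_{a'}F\rangle .
\end{equation}
Pull $(u,D)$ back by $\Phi_t^{-1}$, and identify the bundles by parallel transport along $t\mapsto\Phi_t^{-1}(x)$. This gives a smooth curve of configurations whose velocity depends linearly on $\eta$. Its energy is that of $(u,D)$ in the metric $\Phi_t^*g$. The second derivative $Q_\e(\eta)$ of the energy is the Hessian evaluated on the velocity, so $\ind Q_\e$ is at most the Morse index.

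Pass to a subsequence along which the nonnegative tensors $\frac1{2\pi}Du^*Du$ and $\frac{\e^2}{2\pi}F\otimes F$ converge as measures. By \eqref{stress}, their limits have only normal components. Hence the second limit has density $b\,\varpi\otimes\varpi$ with respect to $\|V\|$, where $\varpi$ is the area form of the normal plane and $b=b(x)\ge0$. By \eqref{stress} again, the first has density $(\frac12-b)P^\perp$, so $b\le\frac12$. The potential then has limit density $b$.

It follows that $Q_\e(\eta)$ converges to the expression in Proposition \ref{comp}(a), with
$$\mathcal F_x(H)=(\tfrac12-b)\tr H+b\det H+b.$$
So \eqref{Qlim} holds with $r=0$ and $\mathcal D_x(S)=2|S^\circ|^2+8b\det S$. (The last term is absent from the formula stated in \cite{MK}; it does not affect the index bound there.) The index argument in Step 3 above now applies unchanged.
\end{proof}

\begin{example}\label{hopf}
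Let $k=4$, $W=(1-|u|^2)^2$ and $M=\R\times B$, where $B$ is the unit ball of $\mathbb C^2$. Let $w:\mathbb S^3\to\mathbb S^2\subset\R^3\times\{0\}$ be the Hopf map. It satisfies $Dw^*Dw=8G_\theta$ at $\theta\in\mathbb S^3$, where
$$G_\theta=\tfrac12(I-\theta\otimes\theta-i\theta\otimes i\theta).$$
Put $u_\e(y,z)=\rho(|z|)\,w(z/|z|)$, where $\rho=\rho_\e$ minimizes
$$\mathcal I(\rho)=\int_0^1\Big\{\frac14\Big(\rho'^2+\frac{8\rho^2}{r^2}\Big)^2+\frac{(1-\rho^2)^2}{\e^4}\Big\}r^3dr\qquad\text{subject to }\rho(1)=1.$$

This map is stationary. Since it does not depend on $y$, it is enough to check this on $B$. There the first inner variation is $U(2)$-invariant, so we only need to test it on the equivariant fields $a(|z|)z$ and $a(|z|)iz$. The former deform $u_\e$ within the class of competitors, and the flows of the latter leave $u_\e$ unchanged.

The competitor $\min\{r/\e,1\}$ gives $\mathcal I(\rho)\le16L+C$. On the other hand, from $\rho^4\ge1-2(1-\rho^2)$ and completing the square, the integrand of $\mathcal I$ is at least
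$$\tfrac14\rho'^4r^3+16r^{-1}-256\e^4r^{-5}.$$
Use this bound for $r>\e$, and keep only its first term for $r<\e$. We find that $\mathcal I(\rho)=16L+O(1)$, that $\int_0^1\rho'^4r^3dr\le C$, and that the part of $\mathcal I$ coming from $r>r_0$ is bounded for each $r_0>0$.

Hence \eqref{conc} holds with $h=0$, where $V$ is the axis $\R\times\{0\}$ with multiplicity $64/9$. The radial derivative is negligible, so $\pi_x$ is the law of $G_\theta$ with $\theta$ uniform. Take $\eta=\chi(y)(0,\bar z)$ near the axis, with $0\ne\chi\in C^\infty_c(\R)$. Then $S_\eta=S^\circ_\eta$ anticommutes with multiplication by $i$, so $G_\theta:S_\eta^\circ=0$ for all $\theta$. By \eqref{bal},
$$\lim_{\e\to0}Q_\e(\eta)-Q_V(\eta)=2\int|S^\circ_\eta|^2d\|V\|>0,$$
whereas $\gamma_4=56/27>2$. Thus \eqref{formula} fails for this sequence of stationary maps.
\end{example}

\end{document}
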